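\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hT}{\widehat{T}}

\title[Smooth Mirkovi\'c--Vilonen cycles]{Smooth and rationally smooth \\ Mirkovi\'c--Vilonen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth Mirkovi\'c--Vilonen cycles in the affine Grassmannian of any complex reductive group. Up to translation, they are the minuscule orbits of the standard Levi subgroups. For simply laced groups we also determine the rationally smooth cycles, and we show that they are recognized by counting invariant curves. The main step is to prove that the components of the fixed locus of a torus in a rationally smooth cycle are again Mirkovi\'c--Vilonen cycles.
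\end{abstract}

\maketitle

Let $G$ be a connected reductive group over $\mathbb{C}$, let $\cO=\mathbb{C}[[t]]$ and $\cK=\mathbb{C}((t))$, and let $\Gr=G(\cK)/G(\cO)$ be the affine Grassmannian. Each coweight $\nu$ gives a point $x_\nu\in\Gr$ and two opposite semi-infinite orbits $S_\nu$ and $S^-_\nu$ through it. The irreducible components of the varieties $\overline{S_\lambda\cap S^-_\mu}$ are called {\em Mirkovi\'c--Vilonen cycles}, or {\em MV cycles}. Under the geometric Satake correspondence they give bases of the representations of the dual group (see \cite{MV}), and they are classified by their moment polytopes (see \cite{Anderson}, \cite{Kamnitzer}). Their singularities are less well understood, although they govern the equivariant multiplicities studied in \cite{BKK} and \cite{CL}. In this article we solve the problem of deciding which MV cycles are smooth.

\medskip

To our knowledge, the answer was known for two families. The closure of a $G(\cO)$-orbit is an MV cycle. It is smooth only in the minuscule case (see \cite{EM}, \cite{MOV}), and the rationally smooth ones are listed in \cite{HR}. The Schubert varieties of a minuscule orbit are also MV cycles, and the smooth ones are homogeneous (see \cite{BP}). In a related direction, Billey and Mitchell \cite{BM} classified the smooth and the rationally smooth closures of Iwahori orbits in $\Gr$. All these results concern Schubert varieties. A general MV cycle is not a Schubert variety, and we have no Bruhat order at hand to describe its fixed points and invariant curves.

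\medskip

In section 1, we recall the basic facts on MV cycles. For a set $J$ of simple roots and a dominant coweight $\eta$, we denote by $Z(J,\eta)$ the closure of $M_J(\cO)x_\eta$, where $M_J$ is the standard Levi subgroup attached to $J$. We call an MV cycle {\em regular} if the number of invariant curves through each fixed point equals its dimension. This is the condition of Carrell and Peterson \cite{Carrell}, and it holds for every rationally smooth cycle.

\medskip

In section 2, we prove that a regular cycle meets the affine Grassmannian of any Levi subgroup containing the maximal torus, standard or not, along MV cycles of that subgroup. We describe these intersections when the subgroup is of type $A_2$.

\medskip

In section 3, we deduce the following classification.

\begin{theo}
Let $Z$ be an MV cycle. \\
(a) $Z$ is smooth if and only if it is a translate of some $Z(J,\eta)$, where $\eta$ is minuscule on each connected component of $J$. \\
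(b) Suppose that $G$ is simply laced. Then $Z$ is rationally smooth if and only if it is regular. This holds if and only if $Z$ is a translate of some $Z(J,\eta)$, where on each connected component of $J$ either $\eta$ is minuscule, or the component has type $A_r$ and $\eta$ is a multiple of $\omega_1^\vee$ or $\omega_r^\vee$.
\end{theo}

Part (a) holds in all types. We do not classify the rationally smooth cycles when $G$ is not simply laced. Further examples occur in that case (see section \ref{section_statement}).

\begin{nota}
All varieties are reduced. The connected components of $\Gr$ map isomorphically to components of the affine Grassmannian of the adjoint group, so we assume that $G$ is adjoint. We fix a maximal torus $T$ and opposite Borel subgroups containing it, with unipotent radicals $N$ and $N^-$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $u_\alpha$ the root homomorphisms, and $\Lambda$ the coweight lattice. We equip $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb{R}$ with a rational scalar product invariant under the Weyl group. For a coroot $v=\alpha^\vee$, the corresponding reflection is written $s_v$ or $s_\alpha$. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of positive coroots, and we set
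\[\hgt(\nu)=\frac12\sum_{\alpha\in\Phi^+}\langle\alpha,\nu\rangle.\]
A {\em translate} of $X\subset\Gr$ is a set $t^\nu X$ with $\nu\in\Lambda$. Finally $\hT=T\times\mathbb{C}^*$, where the second factor acts on $\Gr$ by rescaling $t$, and $\delta$ is the standard character of that factor.
\end{nota}

\section{MV cycles and their invariant curves}

\subsection{Semi-infinite orbits and moment polytopes}
\
\medskip

The $T$-fixed points of $\Gr$ are the points $x_\nu=t^\nu G(\cO)$ for $\nu\in\Lambda$. Set $S_\nu=N(\cK)x_\nu$ and $S_\nu^-=N^-(\cK)x_\nu$. Let $X\subset\Gr$ be a $T$-stable projective variety. We say that $\nu$ is a {\em vertex} of $X$ if $x_\nu\in X$. There are finitely many vertices. We denote their convex hull by $\Pol(X)$; a vertex need not be an extreme point of it.

The following facts are taken from \cite[\S 3]{MV}, \cite{Anderson} and \cite{Kamnitzer}.

\begin{theorem}
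\label{theorem_recall}
(a) Let $\sigma$ be a regular dominant cocharacter of $T$. A point $x$ lies in $S_\nu$ (resp. $S^-_\nu$) if and only if $\sigma(z)x$ tends to $x_\nu$ as $z\to0$ (resp. $z\to\infty$). \\
(b) We have $\overline{S_\lambda}=\bigcup_{\nu\leq\lambda}S_\nu$ and $\overline{S^-_\mu}=\bigcup_{\nu\geq\mu}S^-_\nu$. \\
(c) The set $S_\lambda\cap S^-_\mu$ is empty unless $\mu\leq\lambda$, in which case it has pure dimension $\hgt(\lambda-\mu)$. \\
(d) Two MV cycles $Z,Z'$ with $\Pol(Z)=\Pol(Z')$ are equal.
\end{theorem}

Suppose that $X$ is irreducible. Its {\em top} $\lambda$ and its {\em bottom} $\mu$ are the coweights such that $X\cap S_\lambda$ and $X\cap S^-_\mu$ are dense in $X$. They are vertices, and every vertex $\nu$ satisfies $\mu\leq\nu\leq\lambda$. By (c), the variety $X$ is an MV cycle if and only if $\dim X=\hgt(\lambda-\mu)$. Translates of MV cycles are MV cycles. The groups $T(\cO)$ and $\hT$ are connected and preserve the semi-infinite orbits, hence they preserve every MV cycle.

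\smallskip

By a {\em Levi subgroup} we mean the centralizer $M$ of a subtorus of $T$. Its affine Grassmannian $\Gr_M$ is the fixed locus of this subtorus in $\Gr$. We take as positive roots of $M$ those which lie in $\Phi^+$, and we denote by $\hgt_M$ the resulting height function. The semi-infinite orbits of $M$ are $S_\nu\cap\Gr_M$ and $S^-_\nu\cap\Gr_M$, and Theorem \ref{theorem_recall} also applies to $M$.

\subsection{The cycles $Z(J,\eta)$}
\label{section_spherical}
\
\medskip

Let $J$ be a set of simple roots. Let $M_J$ be the associated Levi subgroup, $\Phi_J^+$ its set of positive roots and $W_J$ its Weyl group. For $\eta\in\Lambda$ dominant, set
\[Z(J,\eta)=\overline{M_J(\cO)x_\eta}.\]
This variety is irreducible of dimension $\sum_{\alpha\in\Phi_J^+}\langle\alpha,\eta\rangle$, and its polytope is the convex hull of $W_J\eta$. It is an MV cycle.

Let $J_1,\ldots,J_m$ be the connected components of $J$ in the Dynkin diagram. The numbers $\langle\alpha,\eta\rangle$ for $\alpha\in J_i$ define a dominant coweight $\eta_i$ of the adjoint simple group of type $J_i$. The variety $Z(J,\eta)$ is the product of the spherical Schubert varieties attached to the $\eta_i$. We count $0$ as a minuscule coweight.

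\begin{theorem}
\label{theorem_spherical}
(a) $Z(J,\eta)$ is smooth if and only if every $\eta_i$ is minuscule. \\
(b) Suppose that $J$ is simply laced. Then $Z(J,\eta)$ is rationally smooth if and only if, for each $i$, either $\eta_i$ is minuscule, or $J_i$ has type $A_r$ and $\eta_i$ is a multiple of $\omega_1^\vee$ or $\omega_r^\vee$.
\end{theorem}

Part (a) holds because the smooth locus of a spherical Schubert variety is its open orbit (see \cite{EM}, \cite[Corollary B]{MOV}). Such a variety is rationally smooth exactly when the corresponding representation of the dual group has no multiple weight, and (b) is the list of these representations in the simply laced types (see \cite{HR}).

\subsection{The graph of invariant curves}
\
\medskip

We use the standard description of the $\hT$-stable irreducible curves of $\Gr$ (see \cite[\S 12.1]{Kumar}). They are the closures of the sets
\[\{u_\alpha(c\,t^{\langle\alpha,\nu\rangle-m})x_\nu:c\in\mathbb{C}\}\qquad(\alpha\in\Phi,\ \nu\in\Lambda,\ m\geq1).\]
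This curve is isomorphic to $\mathbb{P}^1$, and it is the only invariant curve joining $x_\nu$ to $x_{\nu'}$, where $\nu'=\nu-m\alpha^\vee$. The weight of its tangent line at $x_\nu$ is
\begin{equation}
\label{eq_weight}
\alpha+(\langle\alpha,\nu\rangle-m)\delta.
\end{equation}
Set $\widehat\nu=(\nu,\cdot)+\frac12(\nu,\nu)\delta$. A direct computation shows that (\ref{eq_weight}) is a nonzero multiple of $\widehat{\nu'}-\widehat{\nu}$.

Let $X\subset\Gr$ be a $\hT$-stable projective variety. If it contains the above curve, we say that $[\nu,\nu']$ is an {\em edge} of $X$. This edge goes {\em down} from $\nu$ if $\nu'<\nu$, and {\em up} otherwise. We denote by $d^-_X(\nu)$ and $d^+_X(\nu)$ the numbers of edges going down and up from $\nu$.

\begin{lemma}
\label{lemma_string}
Let $M$ be the Levi subgroup with roots $\pm\alpha$, where $\alpha\in\Phi^+$. Let $X\subset\Gr_M$ be an irreducible $T(\cO)$-stable projective variety of dimension $n$. Then the vertices of $X$ are $\nu,\nu-\alpha^\vee,\ldots,\nu-n\alpha^\vee$ for some $\nu$, and any two of them are joined by an edge of $X$. If $n\geq2$, then $X$ is singular.
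\end{lemma}

We call such a variety a {\em string}.

\begin{proof}[Proof.]
The space $\Gr_M$ is the disjoint union of the sets
\[O_{\nu,k}=\{u_\alpha(f)x_\nu: f\in\cK\mbox{ of valuation }\langle\alpha,\nu\rangle-k\}\qquad(\nu\in\Lambda,\ k\geq0).\]
Since $\alpha:T(\cO)\to\cO^*$ is onto, $O_{\nu,k}$ is a single $T(\cO)$-orbit. It has dimension $k$, and its closure contains $x_\nu$. Thus $X$ consists of finitely many of these orbits, and $X=\overline{O_{\nu,n}}$ for some $\nu$.

As $G$ is adjoint, we may translate $X$ so that $\langle\alpha,\nu\rangle=n$. Then $O_{\nu,n}$ is dense in $M(\cO)x_\nu$, so $X$ is a spherical Schubert variety of $M$. This gives the list of vertices, and the last assertion follows from Theorem \ref{theorem_spherical}.(a). For $0\leq k<l\leq n$, the curve joining $\nu-k\alpha^\vee$ and $\nu-l\alpha^\vee$ is the closure of the orbit of one end under $u_\alpha(\mathbb{C}t^{n-k-l})$. It is also the closure of the orbit of the other end under $u_{-\alpha}(\mathbb{C}t^{k+l-n})$. One of these two groups lies in $M(\cO)$, so the curve lies in $X$.
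\end{proof}

Suppose that $X\subset\Gr$ is stable under both $\hT$ and $T(\cO)$. Then every invariant curve of $X$ lies in a string contained in $X$. Hence, for a vertex $\nu$ and a coroot $v$, there is an integer $n_v(\nu)\geq0$ such that the edges leaving $\nu$ in the direction $v$ are
\[[\nu,\nu+kv]\qquad\mbox{for }1\leq k\leq n_v(\nu).\]

\subsection{Coordinates at a fixed point}
\
\medskip

Let $X\subset\Gr$ be an irreducible $\hT$-stable projective variety and let $\nu$ be a vertex. The intersection $X_\nu$ of $X$ with $t^\nu G(\mathbb{C}[t^{-1}])x_0$ is an affine $\hT$-stable open neighborhood of $x_\nu$. It is contracted to $x_\nu$ by a cocharacter of $\hT$. For each edge $e$ at $\nu$, choose a $\hT$-eigenvector $f_e\in\mathbb{C}[X_\nu]$ which vanishes at $x_\nu$ but not on the whole curve $e$. Its weight is a negative multiple of (\ref{eq_weight}). This construction is due to Brion (see \cite[\S 1.4]{Brion}).

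\begin{lemma}
\label{lemma_coordinates}
(a) The map $f=(f_e)$ from $X_\nu$ to affine space is finite. In particular $d_X^-(\nu)+d_X^+(\nu)\geq\dim X$. \\
(b) For a subtorus $H\subset\hT$, the fixed locus $X_\nu^H$ is the zero set of the $f_e$ such that $H$ acts nontrivially on the curve $e$. \\
(c) The set $X\cap S_\nu$ is the zero set in $X_\nu$ of the $f_e$ with $e$ going up. The set $X\cap S^-_\nu$ is the zero set of the $f_e$ with $e$ going down.
\end{lemma}

\begin{proof}[Proof.]
The contracting cocharacter gives a positive grading of $\mathbb{C}[X_\nu]$. If $f^{-1}(0)$ had positive dimension, then Borel's fixed point theorem, applied to its $\mathrm{Proj}$, would produce an invariant curve in it through $x_\nu$. This is excluded by the choice of the $f_e$. So $f^{-1}(0)=\{x_\nu\}$, and $f$ is finite by the graded Nakayama lemma.

In (b) and (c), the functions vanish on the stated sets because of their weights. Conversely, if $x$ is in the zero set in (b), then the connected set $Hx$ lies in a fiber of $f$, so it is a point. If $x$ is in the first zero set in (c), then $f(\sigma(z)x)\to0$ as $z\to 0$. Since $f$ is proper, we get $\sigma(z)x\to x_\nu$. The last case is the same with $z\to\infty$.
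\end{proof}

We say that $X$ is {\em regular} if $d_X^-(\nu)+d_X^+(\nu)=\dim X$ for every vertex $\nu$. By \cite[\S 1.4]{Brion}, if a variety is rationally smooth at an attractive fixed point which lies on finitely many invariant curves, then the number of these curves equals the dimension. Thus rationally smooth varieties $X$, and in particular smooth ones, are regular.

\begin{lemma}
\label{lemma_minimum}
Let $\ell$ be a linear form on $\Lambda_{\mathbb R}$ which vanishes on no coroot. Suppose that $\ell$ increases along every edge of $X$ leaving $\nu$. Then $\nu$ is the unique minimum of $\ell$ on $\Pol(X)$. In particular, the bottom is the only vertex with $d^-_X(\nu)=0$, and the graph of $X$ is connected.
\end{lemma}

\begin{proof}[Proof.]
After changing the Borel subgroup, we may assume that $\ell$ is positive on the positive coroots. Then no edge goes down from $\nu$, so $X\cap S_\nu^-=X_\nu$ by Lemma \ref{lemma_coordinates}.(c). Hence $\nu$ is the bottom of $X$.
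\end{proof}

\section{Fixed loci in regular MV cycles}

\subsection{Comparison of the two ends of an edge}
\
\medskip

In this subsection $X\subset\Gr$ is an irreducible, $\hT$-stable and regular projective variety of dimension $d$. By Krull's theorem and Lemma \ref{lemma_coordinates}.(a),
\begin{equation}
\label{eq_pure}
\mbox{the zero set of any $j$ of the functions $f_e$ has pure dimension $d-j$.}
\end{equation}
The next two lemmas play the role, for singular varieties, of the connection on the graph of a smooth one (see \cite{GZ}). Gaetz and Gao \cite{GG} use similar arguments for Schubert varieties.

\begin{lemma}
\label{lemma_component}
Let $H\subset\hT$ be a subtorus and let $Y$ be an irreducible component of $X^H$. Then $Y$ is regular. It contains every invariant curve of $X$ which is fixed pointwise by $H$ and passes through a vertex of $Y$.
\end{lemma}

\begin{proof}[Proof.]
Let $\nu$ be a vertex of $Y$. By Lemma \ref{lemma_coordinates}.(b) and (\ref{eq_pure}), the number of such curves through $x_\nu$ is $\dim Y$. By Lemma \ref{lemma_coordinates}.(a) applied to $Y$, at least $\dim Y$ of them lie in $Y$.
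\end{proof}

\begin{lemma}
\label{lemma_circle}
Let $[\nu,\nu']$ be an edge of $X$, and let $C\subset\Lambda_{\mathbb R}$ be a circle through $\nu$, $\nu'$ and a third point of $\Lambda$. Then $\nu$ and $\nu'$ have the same number of neighbors on $C$ in the graph of $X$.
\end{lemma}

\begin{proof}[Proof.]
The points $\widehat\xi$ for $\xi\in C$ span a rational affine plane, and $\widehat\xi$ lies in this plane only if $\xi\in C$. Let $H\subset\hT$ be the subtorus of codimension two annihilated by the direction of the plane. By the remark following (\ref{eq_weight}), an edge at $\nu$ or $\nu'$ is fixed pointwise by $H$ if and only if its other end lies on $C$. Let $Y$ be a component of $X^H$ containing the curve $[\nu,\nu']$. By Lemma \ref{lemma_component}, both numbers equal $\dim Y$.
\end{proof}

\begin{lemma}
\label{lemma_transport}
Suppose that $G$ is simply laced and that $X$ is also $T(\cO)$-stable. Let $u,v$ be coroots, and let $[\nu,\nu']$ be an edge with $\nu'=\nu+v$. \\
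(a) If $u$ is orthogonal to $v$, then $n_u(\nu')=n_u(\nu)$. \\
(b) Suppose that $u$ and $v$ make an angle $\pi/3$. Then $n_u(\nu)=0$ if and only if $n_{u-v}(\nu')=0$. In this case $n_u(\nu')=n_{u-v}(\nu)$.
\end{lemma}

\begin{proof}[Proof.]
For $k\geq1$, we apply Lemma \ref{lemma_circle} to the circle $C_k$ through $\nu$, $\nu'$ and $\nu+ku$. We leave the edge $[\nu,\nu']$ itself out of the count.

(a) The only coroots in the plane of $u,v$ are $\pm u$ and $\pm v$. So the only possible neighbor of $\nu$ on $C_k$ is $\nu+ku$, and that of $\nu'$ is $\nu'+ku$. The claim follows.

(b) Normalize $(v,v)=1$. The circle $C_k$ consists of the points $\nu+\xi$, with $\xi=iv+ju$, such that
\[(\xi,\xi)-(\xi,v)=(k-\tfrac12)j.\]
Hence the possible neighbors of $\nu$ on $C_k$ are $\nu+ku$ and, if $k\geq2$, the point $\nu+(k-1)(u-v)$. By symmetry, those of $\nu'$ are $\nu'+k(u-v)$ and, if $k\geq2$, the point $\nu'+(k-1)u$. The circle $C_1$ gives the equivalence. When $n_u(\nu)=n_{u-v}(\nu')=0$, the circles $C_k$ with $k\geq2$ give the equality.
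\end{proof}

\subsection{Intersection with the affine Grassmannian of a Levi subgroup}
\
\medskip

The group $G$ is arbitrary in this subsection. We start with an inequality.

\begin{lemma}
\label{lemma_inequality}
Let $M$ be a Levi subgroup and let $Y\subset\Gr_M$ be an irreducible, $\hT$-stable and regular projective variety. For every edge $[\nu,\nu']$ of $Y$ with $\nu<\nu'$, we have
\[d_Y^-(\nu')-d_Y^-(\nu)\leq\hgt_M(\nu'-\nu).\]
\end{lemma}

\begin{proof}[Proof.]
The curve $[\nu,\nu']$, with $x_\nu$ removed, lies in an irreducible component of $Y\cap S_{\nu'}$. Let $A$ be the closure of this component. Then $x_\nu\in A$, and $\dim A=d^-_Y(\nu')$ by Lemma \ref{lemma_coordinates}.(c) and (\ref{eq_pure}). The nonempty set $A\cap S_\nu^-$ is defined in $A\cap Y_\nu$ by $d^-_Y(\nu)$ equations. Therefore
\[\dim(A\cap S^-_\nu)\geq d_Y^-(\nu')-d_Y^-(\nu).\]
On the other hand $A$ lies in the closure of $S_{\nu'}\cap\Gr_M$. By Theorem \ref{theorem_recall}.(b)--(c) for $M$, we get $\dim(A\cap S^-_\nu)\leq\hgt_M(\nu'-\nu)$.
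\end{proof}

\begin{theorem}
\label{theorem_fixed}
Let $Z$ be a regular MV cycle and let $M$ be a Levi subgroup. Let $Y$ be an irreducible component of $Z\cap\Gr_M$, with top $\lambda_Y$ and bottom $\mu_Y$. Then $Y$ is a regular MV cycle of $M$, and every vertex $\nu$ of $Y$ satisfies
\begin{equation}
\label{eq_index}
d_Y^-(\nu)=\hgt_M(\nu-\mu_Y),\qquad d_Y^+(\nu)=\hgt_M(\lambda_Y-\nu).
\end{equation}
\end{theorem}

\begin{proof}[Proof.]
Suppose first that $M=G$, and let $\lambda,\mu$ be the top and the bottom of $Z$. By Lemma \ref{lemma_coordinates}.(c) and (\ref{eq_pure}), we have $d^-_Z(\nu)=\dim(Z\cap S_\nu)$. Since $Z\subset\overline{S^-_\mu}$, Theorem \ref{theorem_recall} gives $d^-_Z(\nu)\leq\hgt(\nu-\mu)$. Likewise $d^+_Z(\nu)\leq\hgt(\lambda-\nu)$. The two left sides add up to $\dim Z$, and so do the two right sides. This proves (\ref{eq_index}) for $Z$.

\smallskip

Now let $[\nu,\nu+v]$ be an edge of $Z$, where $v$ is a positive coroot. By Lemmas \ref{lemma_string} and \ref{lemma_component}, one string contains all the edges parallel to $v$ at $\nu$ and at $\nu+v$. Hence $n_{-v}(\nu+v)=n_{-v}(\nu)+1$. For a Levi subgroup $L$ having $v$ as a coroot, set
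\[D_L=\sum_u\big(n_{-u}(\nu+v)-n_{-u}(\nu)\big),\]
where $u$ runs over the positive coroots of $L$ other than $v$. If $Y'$ is a component of $Z\cap\Gr_L$ containing our edge, Lemma \ref{lemma_component} gives
\[D_L=d^-_{Y'}(\nu+v)-d^-_{Y'}(\nu)-1.\]
By Lemma \ref{lemma_inequality} we have $D_L\leq\hgt_L(v)-1$. By the first paragraph, equality holds for $L=G$.

Let $P$ run over the Levi subgroups of $L$ of semisimple rank two which have $v$ as a coroot. Each positive coroot of $L$ other than $v$ belongs to exactly one $P$. Therefore
\[D_L=\sum_PD_P\qquad\mbox{and}\qquad\hgt_L(v)-1=\sum_P(\hgt_P(v)-1).\]
Taking $L=G$, we see that $D_P=\hgt_P(v)-1$ for every $P$. It follows that $D_L=\hgt_L(v)-1$ for every $L$.

\smallskip

Thus the function $\nu\mapsto d^-_Y(\nu)-\hgt_M(\nu-\mu_Y)$ takes the same value at both ends of each edge $[\nu,\nu+v]$ of $Y$. These edges connect all the vertices of $Y$, by Lemmas \ref{lemma_string} and \ref{lemma_minimum}. The function vanishes at $\mu_Y$, so the first formula in (\ref{eq_index}) holds. By Lemma \ref{lemma_component}, $Y$ is regular. Hence
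\[\dim Y=d^-_Y(\lambda_Y)=\hgt_M(\lambda_Y-\mu_Y).\]
So $Y$ is an MV cycle of $M$, and the second formula follows from the first.
\end{proof}

\subsection{Levi subgroups of type $A_2$}
\
\medskip

\begin{proposition}
\label{proposition_triangle}
Suppose that $G$ is simply laced. Let $Z,M,Y$ be as in Theorem \ref{theorem_fixed}, with $M$ of type $A_2$. Then either $Y$ is a string (possibly a point), or $\Pol(Y)$ is an equilateral triangle whose three sides are edges of $Y$.
\end{proposition}

\begin{proof}[Proof.]
Let $a,b$ be the simple coroots of $M$ and set $c=a+b$. We translate so that $\mu_Y=0$, and we compute the numbers $n_v$ in $Y$. Every vertex has the form $\nu=xa+yb$ with $x,y\geq0$. By (\ref{eq_index}), it satisfies
\begin{equation}
\label{eq_A2}
n_{-a}(\nu)+n_{-b}(\nu)+n_{-c}(\nu)=x+y.
\end{equation}
Clearly $n_{-a}(\nu)\leq x$, $n_{-b}(\nu)\leq y$ and $n_{-c}(\nu)\leq\min(x,y)$. Set
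\[p=n_a(0),\qquad q=n_b(0),\qquad r=n_c(0),\]
so that $\dim Y=p+q+r$. There are two cases.

\smallskip
\noindent
A) Suppose that $r=0$. Assume for a contradiction that $p,q\geq1$. Lemma \ref{lemma_transport}.(b), for the edge $[0,a]$ and $u=c$, gives $n_b(a)=0$ and $n_c(a)=q\geq1$. The same lemma, for the edge $[a,a+c]$ and $u=b$, gives $n_{-a}(a+c)=0$. At the vertex $a+c=2a+b$, the left side of (\ref{eq_A2}) is then at most $2$, while the right side is $3$. Hence $p=0$ or $q=0$. Then $Y$ contains a string of dimension $\dim Y$, so $Y$ is a string.

\smallskip
\noindent
B) Suppose that $r\geq1$. We apply Lemma \ref{lemma_transport}.(b) to the edge $[0,c]$, with $u=a$ and with $u=b$. It shows that $n_{-b}(c)\neq0$ if and only if $p\neq0$, and that $n_{-a}(c)\neq0$ if and only if $q\neq0$. As $n_{-c}(c)=1$, relation (\ref{eq_A2}) at $c$ shows that exactly one of $p,q$ is nonzero. In particular $Y$ is not a string. Exchanging $a$ and $b$ if needed, we assume $q=0$.

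Write $\lambda_Y=x_0a+y_0b$. Since $pa$ and $rc$ are vertices, we have $x_0\geq\max(p,r)$ and $y_0\geq r$. Moreover $x_0+y_0=\dim Y=p+r$. Therefore
\begin{equation}
\label{eq_top}
\lambda_Y=pa+rb\quad\mbox{and}\quad p\geq r.
\end{equation}
By Lemma \ref{lemma_minimum}, every generic linear form which is positive on $a$ and $c$ is nonnegative on $\Pol(Y)$. So all vertices $xa+yb$ satisfy $y\leq x$.

By the second formula in (\ref{eq_index}), the same arguments apply at the top, to the numbers
\[p'=n_{-a}(\lambda_Y),\qquad q'=n_{-b}(\lambda_Y),\qquad r'=n_{-c}(\lambda_Y).\]
Since $Y$ is not a string, we have $r'\geq1$, and exactly one of $p',q'$ is nonzero. If $q'=0$, then the analogue of (\ref{eq_top}) gives $p'=p$. In that case $\lambda_Y-p'a=rb$ is a vertex, which contradicts $y\leq x$. So $p'=0$, and the analogue of (\ref{eq_top}) reads $\lambda_Y=r'a+q'b$ with $q'\geq r'$.

Comparing with (\ref{eq_top}), we get $p=r=q'=r'$. All the vertices satisfy $0\leq y\leq x\leq r$. Thus $\Pol(Y)$ is the triangle with corners $0$, $ra$, $rc$, and its sides are edges.
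\end{proof}

\section{Classification of smooth and rationally smooth cycles}

\subsection{Statement of the result}
\label{section_statement}
\
\medskip

We keep the notation of section \ref{section_spherical}.

\begin{theorem}
\label{theorem_main}
Let $Z$ be an MV cycle. \\
(a) $Z$ is smooth if and only if it is a translate of some $Z(J,\eta)$ with every $\eta_i$ minuscule. \\
(b) If $G$ is simply laced, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $Z$ is rationally smooth.
\item[(ii)] Each $T$-fixed point of $Z$ lies on exactly $\dim Z$ irreducible $\hT$-stable curves of $Z$.
\item[(iii)] $Z$ is a translate of some $Z(J,\eta)$ such that, for each $i$, either $\eta_i$ is minuscule, or $J_i$ has type $A_r$ and $\eta_i$ is a multiple of $\omega_1^\vee$ or $\omega_r^\vee$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a), a smooth MV cycle is a product of compact Hermitian symmetric spaces, and each group has only finitely many smooth MV cycles up to translation.
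\end{remark}

\begin{example}
(1) In type $A_3$ there are twelve smooth MV cycles up to translation: one point, three copies of $\mathbb{P}^1$, one $\mathbb{P}^1\times\mathbb{P}^1$, four copies of $\mathbb{P}^2$, two copies of $\mathbb{P}^3$, and the Grassmannian of planes in $\mathbb{C}^4$. The Schubert divisor of this Grassmannian is an MV cycle of dimension $3$. Its singular point lies on four invariant curves.

(2) In type $B_2$, the nontrivial minuscule orbit is a quadric of dimension $3$. Its Schubert surface is an MV cycle. It is a cone over a conic, so it is rationally smooth. Its polytope is a right isosceles triangle, hence it is not a translate of any $Z(J,\eta)$. So (b) does not extend as it stands to all types.
\end{example}

\subsection{Proof of Theorem \ref{theorem_main}}
\
\medskip

Let $Z$ be a regular MV cycle. We call a vertex $\nu$ {\em extremal} if the directions of the edges leaving $\nu$ lie in an open half-space. The top of $Z$ is extremal. By Lemma \ref{lemma_minimum}, an extremal vertex is an extreme point of $\Pol(Y)$ for every irreducible $\hT$-stable closed subvariety $Y\subset Z$ containing $x_\nu$. Consider the following property.
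\begin{itemize}
\item[$(*)$] If $\nu$ is extremal and $v$ is a coroot with $n=n_v(\nu)\geq1$, then
\[n_{s_vu}(\nu+nv)=n_u(\nu)\quad\mbox{for every coroot }u.\]
\end{itemize}
The theorem follows from two lemmas.

\begin{lemma}
\label{lemma_star}
Property $(*)$ holds in each of the following cases: \\
(a) $Z$ is smooth; \\
(b) $Z$ is regular and $G$ is simply laced.
\end{lemma}

\begin{lemma}
\label{lemma_orbit}
A regular MV cycle with property $(*)$ is a translate of some $Z(J,\eta)$.
\end{lemma}

Indeed, a smooth cycle is a translate of some $Z(J,\eta)$ by these lemmas, so part (a) follows from Theorem \ref{theorem_spherical}.(a). In part (b), we know that (i) implies (ii), and (iii) implies (i) by Theorem \ref{theorem_spherical}.(b).

Assume (ii). By the two lemmas, $Z$ is a translate of some $Z(J,\eta)$. Regularity is preserved by translation, and $Z(J,\eta)$ is a Schubert variety of $\Gr_{M_J}$. By the Carrell--Peterson criterion, a Schubert variety of a Kac--Moody group is rationally smooth if the number of invariant curves through each fixed point equals its dimension (see \cite{Carrell} and \cite[\S 12.2]{Kumar}). The criterion is stated for full flag varieties. It applies here because pulling back to the affine flag variety is a smooth fibration, which adds $\#\Phi_J^+$ both to the dimension and to each of these numbers. Hence $Z(J,\eta)$ is rationally smooth, and Theorem \ref{theorem_spherical}.(b) gives (iii).

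It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lemma_star}.(a).]
The fixed locus of a torus in $Z$ is smooth. By Lemma \ref{lemma_string}, we get $n_u(\nu)\leq1$ for all $u$ and $\nu$. The $\dim Z$ invariant curves through $x_\nu$ have distinct tangent weights, so their tangent lines span the tangent space of $Z$. By (\ref{eq_weight}), the weights of this tangent space are
\[\gamma+(\langle\gamma,\nu\rangle-1)\delta\qquad\mbox{for the roots $\gamma$ with }n_{-\gamma^\vee}(\nu)=1.\]

Let $\alpha$ be one of these roots, let $\chi$ be the corresponding weight, and set $\nu'=\nu-\alpha^\vee$. The kernel of $\chi$ fixes the curve $[\nu,\nu']$ pointwise. So its representations on the tangent spaces of $Z$ at $x_\nu$ and $x_{\nu'}$ are isomorphic. Thus, for each $\gamma$ as above, there are an integer $m$ and a root $\gamma'$ with $n_{-\gamma'^\vee}(\nu')=1$ such that
\[\gamma'=\gamma-m\alpha\qquad\mbox{and}\qquad
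\langle\gamma',\nu'\rangle-1=\langle\gamma,\nu\rangle-1-m(\langle\alpha,\nu\rangle-1).\]
Substituting the first relation in the second, we obtain $2m-\langle\gamma,\alpha^\vee\rangle=m$. Hence $\gamma'=s_\alpha\gamma$. Since $\nu$ and $\nu'$ have the same number of edges, $s_\alpha$ maps the edge directions at $\nu$ bijectively onto those at $\nu'$. This is $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_star}.(b).]
Let $\nu$ be extremal, let $n=n_v(\nu)\geq1$, and set $\nu'=\nu+nv$. We have $n_{-v}(\nu)=0$. By Lemmas \ref{lemma_string} and \ref{lemma_component}, there is a string with ends $\nu$ and $\nu'$ which contains all the edges parallel to $v$ at its vertices. This proves $(*)$ for $u=\pm v$.

If $u$ is orthogonal to $v$, then $(*)$ follows by applying Lemma \ref{lemma_transport}.(a) to the $n$ successive edges of this string.

Otherwise $u$ and $v$ are coroots of a Levi subgroup $M$ of type $A_2$. Let $Y$ be a component of $Z\cap\Gr_M$ containing the string. By Lemma \ref{lemma_component}, both sides of $(*)$ can be computed in $Y$. We apply Proposition \ref{proposition_triangle}. If $Y$ is a string, both sides are zero. If $\Pol(Y)$ is a triangle, then $\nu$ is one of its corners, because $\nu$ is extremal. The edges at a corner run along the two adjacent sides, and both sides are edges. Hence $[\nu,\nu']$ is a side. The reflection exchanging $\nu$ and $\nu'$ preserves the triangle and has linear part $s_v$. This gives $(*)$.
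\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_orbit}.]
Let $\lambda$ and $\mu$ be the top and the bottom of $Z$. For a vertex $\nu$, set
\[E(\nu)=\{\nu+n_u(\nu)u:\ u\mbox{ a coroot with }n_u(\nu)\geq1\}.\]
Let $\nu$ be extremal and let $\nu'\in E(\nu)$. Property $(*)$ says that the affine orthogonal reflection exchanging $\nu$ and $\nu'$ maps $E(\nu)$ onto $E(\nu')$. In particular $\nu'$ is extremal.

Let $W'$ be the group generated by the reflections which exchange $\lambda$ with a point of $E(\lambda)$. We claim that, for every $w\in W'$, the point $w\lambda$ is an extremal vertex and $E(w\lambda)=wE(\lambda)$. Suppose that this holds for $w$, and let $s$ be a generator. Then $wsw^{-1}$ is the reflection exchanging $w\lambda$ and $ws\lambda\in E(w\lambda)$. So the claim holds for $ws$, and it follows by induction.

The orbit $W'\lambda$ is therefore finite, and it contains $E(\nu)$ for each of its points $\nu$. Let $\ell$ be a generic linear form, and let $\nu$ minimize $\ell$ on $W'\lambda$. Then $\ell$ increases along every edge leaving $\nu$. By Lemma \ref{lemma_minimum}, $\nu$ minimizes $\ell$ on $\Pol(Z)$. Hence $\Pol(Z)$ is the convex hull of $W'\lambda$.

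\smallskip

The barycenter $o$ of $W'\lambda$ is fixed by $W'$. Taking linear parts, we identify $W'$ with the Weyl group of a root subsystem $\Phi'\subset\Phi$. Let $\Phi'^+=\Phi'\cap\Phi^+$, let $\rho'$ be half the sum of these roots, and let $w'_0$ be the longest element of $W'$. Set $\xi=\lambda-o$. The points $\lambda$ and $\mu$ are the highest and the lowest points of the orbit. So $\xi$ is dominant for $\Phi'^+$, and $\mu=o+w'_0\xi$.

If $n_{-\alpha^\vee}(\lambda)\geq1$, then by the definition of $W'$ we have $\alpha\in\Phi'^+$ and $\langle\alpha,\xi\rangle=n_{-\alpha^\vee}(\lambda)$. The reflections in these roots generate $W'$, so $\xi$ is nonzero on each irreducible component of $\Phi'$. Consequently $\xi-w'_0\xi$ is a combination of the simple coroots of $\Phi'$ with strictly positive coefficients. On each of these coroots, $\rho'$ takes the value $1$ and $\hgt$ takes a value $\geq1$. We get
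\begin{align*}
\dim Z=\hgt(\lambda-\mu)&\geq\langle\rho',\xi-w'_0\xi\rangle\\
&=\sum_{\alpha\in\Phi'^+}\langle\alpha,\xi\rangle
\ \geq\ \sum_{\alpha\in\Phi^+}n_{-\alpha^\vee}(\lambda)=\dim Z.
\end{align*}
So both inequalities are equalities. The first one shows that the simple coroots of $\Phi'$ have height $1$. Thus the simple roots of $\Phi'$ form a set $J$ of simple roots of $G$, and $W'=W_J$. The second one shows that $\langle\alpha,\xi\rangle$ is a nonnegative integer for every $\alpha\in J$.

As $G$ is adjoint, there is a dominant coweight $\eta$ with $\langle\alpha,\eta\rangle=\langle\alpha,\xi\rangle$ for all $\alpha\in J$. The polytope of the MV cycle $t^{\lambda-\eta}Z(J,\eta)$ is the convex hull of
\[\lambda-\eta+W_J\eta=o+W_J\xi,\]
which is $\Pol(Z)$. By Theorem \ref{theorem_recall}.(d), we conclude that $Z=t^{\lambda-\eta}Z(J,\eta)$.
\end{proof}

\end{document}
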